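\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1.} {\sl #2}\medskip}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\FL}{{\cal F}^{L}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Representations of unipotent reduction for $SO(2n+1)$:\\ a direct computation of the involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Introduction}
\medskip

Fix an integer $n\geq1$, a prime $p>6n+4$ and a finite extension $F$ of ${\mathbb Q}_p$. Over $F$, the group $SO(2n+1)$ has a split form $G_{iso}$ and a non-split form $G_{an}$. Lusztig \cite{L4} has labelled the tempered irreducible representations of unipotent reduction of these two groups by the conjugacy classes of triples $(\lambda,s,\epsilon)$ of the following kind. The term $\lambda$ is a symplectic partition of $2n$; it defines a homomorphism $SL(2;\C)\to Sp(2n;\C)$, with centralizer $Z(\lambda)$. The element $s\in Z(\lambda)$ is semisimple, with eigenvalues of modulus $1$. Finally $\epsilon$ is a character of the component group of the centralizer $Z(\lambda,s)$ of $s$ in $Z(\lambda)$. We write $\pi(\lambda,s,\epsilon)$ for the corresponding representation, and we follow the normalizations of Waldspurger's article \cite{W4}.

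Let $\mathfrak{Endo}_{unip-quad}$ be the set of conjugacy classes of triples $(\lambda,s,h)$ in which $s,h\in Z(\lambda)$ commute and $s^2=h^2=1$. Such a triple gives a virtual representation
$$\Pi(\lambda,s,h)=\sum_{\epsilon}\epsilon(h)\,\pi(\lambda,s,\epsilon).$$
Let $D$ be the Aubert--Zelevinsky involution. Taking invariants under the pro-$p$-unipotent radicals of the maximal compact subgroups defines a map $Res$. Its target ${\cal R}^{par}$ is spanned by the unipotent characters of the finite groups $SO(2n'+1)\times O(2n'')$ with $n'+n''=n$, both forms of $O(2n'')$ being included. This space carries Lusztig's involution ${\cal F}^{par}$, which turns irreducible characters into trace functions of character sheaves. We shall prove that, for every $(\lambda,s,h)\in\mathfrak{Endo}_{unip-quad}$,
$$(1)\qquad {\cal F}^{par}\circ Res\circ D(\Pi(\lambda,s,h))=Res\circ D(\Pi(\lambda,h,s)).$$
We also check that these elements span the subspace ${\cal R}^{par,glob}$ of \cite{W4}. Thus the exchange of $s$ and $h$ descends to an involution $\mathfrak{F}^{par}$ of that subspace, and $\mathfrak{F}^{par}={\cal F}^{par}$. This is Theorem 2.7 of \cite{W4}, the main result of that article, without the hypothesis on endoscopic transfer made there.

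M\oe glin and Waldspurger proved a form of (1) after projection to cuspidal functions, cf. \cite{MW} Theorem 6.26. In \cite{W4} the projection is removed by a study of Jacquet modules. That study relies on the theorem just quoted, on the stability results of \cite{MW}, on twisted transfer to $GL(2n)$, and on the endoscopic identities which are the subject of the sequel \cite{W5}. Aubert, Ciubotaru and Romano have since conjectured analogues of (1) for all split groups and proved several cases, cf. \cite{ACR1}, \cite{ACR2}. For $SO(2n+1)$, \cite{ACR1} refers to \cite{W4}, and I know of no other proof.

The proof below uses no stability, no endoscopy and no Jacquet modules, and it does not assume the cuspidal case. Suppose that the parts of $\lambda$ are even, and record the eigenvalues of $s$ and $h$ on the Jordan blocks as two vectors ${\bf s},{\bf h}$ of a symplectic space over ${\mathbb F}_2$. We show that $Res\circ D(\Pi(\lambda,s,h))$ is, up to an explicit sign, a coefficient of the series
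$$\prod_{i<j}(z_i-z_j)^{-1}\sum_m(-1)^{\langle m,{\bf h}\rangle}A(m)\otimes B^*(m+{\bf s}).$$
Here $A(m)$ and $B^*(m)$ are generating series of symbols, on which Lusztig's involution acts as the Fourier transform in $m$. A Fourier transform exchanges translation and multiplication by a character, and (1) follows.

Apart from standard facts on symmetric functions, we quote three things:

-- the matrix of Lusztig's involution on a family of symbols (1.2);

-- Lusztig's basic results on the generalized Springer correspondence (1.4);

-- the expression of $Res\circ D(\pi(\lambda,s,\epsilon))$ in terms of that correspondence (1.6).

\noindent The first and third are also the starting point of \cite{MW} and \cite{W4}. The second and third do not involve the involution. The first section constructs the generating series, and the second carries out the computation.

\medskip
{\bf Remark.} Proposition 1.5 is a generating-series form of a result of Shoji \cite{Sh}, as extended by Waldspurger in \cite{W6} 5.2. We give a short proof of it, using operators modelled on those of Jing \cite{J} for Hall--Littlewood functions. The commutation property 1.3(2) is well known and goes back to Asai \cite{As}. The contribution of this note is the use of unsorted symbols in 1.3 and the factorization in 2.2.
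\medskip

The notation is indexed after the second section. For \cite{W4}--\cite{W7}, paragraph numbers are those of the arXiv versions.

\section{Symbols and representations of Weyl groups}

\subsection{Symmetric functions}

Our reference is \cite{Ma}, Chapter I and its Appendix B. We write ${\sf s}_\alpha$, ${\sf h}_j$, ${\sf e}_j$, ${\sf p}_j$ for the Schur, complete, elementary and power sum functions. Square brackets denote plethystic substitution. Put $\Omega=\sum_{j\geq0}{\sf h}_j$. It turns sums of alphabets into products, and $\Omega[\pm z]=(1-z)^{\mp1}$ for a monomial $z$. For an alphabet $\xi$, Cauchy's identity reads
$$(1)\qquad \prod_{1\leq i<j\leq d}(z_i-z_j)\prod_{i=1}^d\Omega[z_i\xi]=\sum_{\alpha=(\alpha_1\geq\dots\geq\alpha_d\geq0)}{\sf s}_\alpha[\xi]\,\det(z_i^{\alpha_j+d-j}).$$
We also need Bernstein's formula (\cite{Ma} I.5, Example 29):

\smallskip
(2) the coefficient of $z^a$ in $\Omega[z\xi]\,{\sf s}_\alpha[\xi-z^{-1}]$ is $(-1)^\mu{\sf s}_{\alpha'}[\xi]$ if, for some $\mu\geq0$, the sequence $\alpha'=(\alpha_1-1,\dots,\alpha_\mu-1,a+\mu,\alpha_{\mu+1},\dots)$ is a partition; otherwise it is zero.
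\smallskip

Let $W_N$ be the Weyl group of type $B_N$ and $\C[\hat W_N]$ its space of class functions. Its irreducible characters $\rho(\alpha,\beta)$ are indexed by pairs of partitions. The trivial one is $\rho((N),\emptyset)$, and we put $sgn_{CD}=\rho(\emptyset,(N))$. Let $x=(x_+,x_-)$ be a pair of alphabets, let $\bar x=(x_-,x_+)$, and let ${\cal A}$ be the algebra of functions symmetric in each of $x_+$ and $x_-$. We identify $\oplus_N\C[\hat W_N]$ with ${\cal A}$ by
$$\rho(\alpha,\beta)={\sf s}_\alpha[x_+]\,{\sf s}_\beta[x_-].$$
Induction from $W_{N'}\times W_{N''}$ becomes the product. The sum of the restrictions to these subgroups becomes $f\mapsto f[x'+x'']$, and tensoring by $sgn_{CD}$ becomes $f\mapsto\bar f=f[\bar x]$.

The algebra ${\cal A}$ is freely generated by the ${\sf p}^\pm_\ell={\sf p}_\ell[x_+]\pm{\sf p}_\ell[x_-]$, $\ell\geq1$. Let $w_{\alpha,\beta}$ be an element whose positive and negative cycles have lengths given by $\alpha$ and $\beta$ respectively. The characteristic function of its class is proportional to $\prod_i{\sf p}^+_{\alpha_i}\prod_i{\sf p}^-_{\beta_i}$, and
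$$(3)\qquad 2\ell\,\frac{\partial f}{\partial{\sf p}_\ell^+}(w_{\alpha,\beta})=f(w_{\alpha\cup\{\ell\},\beta}).$$

Put $E={\cal A}[y,y^{-1}]$, where $y$ is an indeterminate. The basis elements $\rho(\alpha,\beta)y^k$ will be called irreducible. Define two involutions of $E$ by
$$\sigma(fy^k)=\bar fy^{-1-k},\qquad \tau(fy^k)=\bar fy^{-k}.$$
Put $\bar E=E/(1-\sigma)E$. This quotient is identified with $\oplus_{k\geq0}{\cal A}y^k$.

\subsection{The space ${\cal R}$ and Lusztig's involution}

Let ${\cal R}={\cal R}_n$ be the direct sum of the spaces $\C[\hat W_{N'}]\otimes\C[\hat W_{N''}]$ over the $(r',r'',N',N'')\in\N\times\Z\times\N\times\N$ with $r'^2+r'+N'+r''^2+N''=n$. The classification of unipotent characters provides an isomorphism $Rep:{\cal R}\to{\cal R}^{par}$, cf. \cite{MW} 3.16. We put $\FL=Rep^{-1}\circ{\cal F}^{par}\circ Rep$.

We treat all $n\geq0$ together and identify $\oplus_n{\cal R}_n$ with $\bar E\otimes E$. An element $f\otimes g$ of index $(r',r'')$ is sent to
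$$(1)\qquad fy^{r'}\otimes gy^{r''}\ \text{ if }r''\geq0,\qquad fy^{r'}\otimes\bar gy^{r''}\ \text{ if }r''<0.$$
The pairs of alphabets of the two factors are written $x'$ and $x''$.

A symbol is given by a pair $(X,Y)$ of finite subsets of $\N$, called its rows $+1$ and $-1$. Write $X=\alpha+(|X|-1,\dots,0)$ and $Y=\beta+(|Y|-1,\dots,0)$, and put $r=\lfloor(|X|-|Y|)/2\rfloor$. We identify the symbol with $\rho(\alpha,\beta)y^r$. This element is taken in $\bar E$ if $|X|+|Y|$ is odd, and in $E$ if it is even. Exchanging the rows has no effect in the first case and acts as $\tau$ in the second. Together with (1), this is the dictionary of \cite{W7} 2.1.

Let $V_d={\mathbb F}_2^d$, with standard basis $(\delta_i)$, and let ${\bf 1}=(1,\dots,1)$. For $m,m'\in V_d$, put
$$|m|=\sum_im_i,\qquad \langle m,m'\rangle=\sum_{i\neq j}m_im'_j=|m||m'|+\sum_im_im'_i,\qquad u_i(m)=(-1)^{m_i+i+1}.$$
The form $\langle\,,\rangle$ is alternating. It is nondegenerate for $d$ even, and has radical $\{0,{\bf 1}\}$ for $d$ odd. The Fourier transform of a vector-valued function $\varphi$ on $V_d$ is
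$$\hat\varphi(m)=2^{-\lceil d/2\rceil}\sum_{m'\in V_d}(-1)^{\langle m,m'\rangle}\varphi(m').$$

A family of symbols is obtained by fixing $X\cap Y$ and the entries $b_1>\dots>b_d$ which lie in only one row. For $m\in V_d$, let $\Lambda(m)$ be the member of the family which has $b_i$ in row $u_i(m)$ for all $i$. Thus $\Lambda(0)$ is the special symbol. The involution $\FL$ is the tensor product of two involutions, of $\bar E$ and of $E$, which we also write $\FL$. On each family they are given by Lusztig's matrix:
$$(2)\qquad \FL(\Lambda(m))=\hat\Lambda(m).$$
See \cite{L1} Chapter 4 and \cite{W2}, and, for the present normalizations, \cite{MW} Section 2 and \cite{W7} 2.5 (the latter takes partial sums of the $m_i$ as coordinates). We use nothing about $\FL$ beyond this description.

\subsection{Unsorted symbols}

Let now $b\in\N^d$ be an arbitrary sequence and let $m\in V_d$. For $i=1,\dots,d$ in turn, write $b_i$ in row $u_i(m)$. If some row contains a repetition, put $\Lambda_b(m)=0$. Otherwise, let $\Lambda_b(m)$ be the resulting symbol, multiplied by the signs of the two permutations which arrange its rows in decreasing order.

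\stmt{Lemma}{For all $b\in\N^d$ and $m\in V_d$, we have $\FL(\Lambda_b(m))=\hat\Lambda_b(m)$.}

Proof. Let $b^*$ be obtained from $b$ by exchanging $b_i$ and $b_{i+1}$, and put $v=\delta_i+\delta_{i+1}$. The positions $i$ and $i+1$ go to the same row exactly when $\langle m,v\rangle=m_i+m_{i+1}$ equals $1$. In that case $\Lambda_{b^*}(m)=-\Lambda_b(m)$. In the other case $\Lambda_{b^*}(m)=\Lambda_b(m+v)$. Hence
$$\Lambda_{b^*}=\tfrac12(T+C+TC-1)\Lambda_b,$$
where $T$ is translation by $v$ and $C$ is multiplication by $(-1)^{\langle\cdot,v\rangle}$. These two operators commute, and the Fourier transform exchanges them. It therefore commutes with $T+C+TC-1$, and the assertion for $b$ implies the assertion for $b^*$.

So we may assume $b_1\geq\dots\geq b_d$. If a value occurs three times, then $\Lambda_b=0$. Otherwise let $U$ be the isotropic subspace spanned by the $\delta_i+\delta_{i+1}$ with $b_i=b_{i+1}$. The function $\Lambda_b$ is supported on $U^\perp$ and invariant under $U$, hence so is $\hat\Lambda_b$. Erasing the repeated positions preserves the parity of the other positions, and gives an isometry $U^\perp/U\simeq V_{d-2\dim U}$. It carries $\Lambda_b$ to the function $\Lambda$ of 1.2. It carries $\hat\Lambda_b$ to $\hat\Lambda$, the factor $|U|$ accounting for the change of normalization. We conclude by 1.2(2). $\square$

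\medskip
Suppose $d$ even. For $m\in V_d$, write $u_i=u_i(m)$ and $k=\sum_iu_i$, and define series with coefficients in $E$ and $\bar E$ respectively:
$$B(m)=y^{k/2}\prod_{i<j,\ u_i=u_j}(z_i-z_j)\prod_i\Omega[z_ix_{u_i}],\qquad A(m)=B(m)\prod_{u_i=1}z_i.$$
Put also $B^*(m)=\tau^{|m|}B(m)=B(m+|m|{\bf 1})$. Letting $\FL$ act on coefficients, we have
$$(1)\qquad \FL(A(m))=\hat A(m),\qquad \FL(B^*(m))=\widehat{B^*}(m).$$
Indeed, by 1.1(1), the coefficient of $z^b$ is $\Lambda_b(m)$ in $B(m)$, and $\Lambda_{(b,0)}((m,0))$ in $A(m)$. In the second case the lemma gives a sum over $V_{d+1}$ whose terms are invariant under translation by ${\bf 1}$. It is twice the sum over $V_d\times\{0\}$, which gives the formula for $A$. The lemma gives the same formula for $B$. It passes to $B^*$ because $m\mapsto m+|m|{\bf 1}=m+\langle m,{\bf 1}\rangle{\bf 1}$ is a symplectic transvection.

The lemma also shows that

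\smallskip
(2) on $\bar E$ and on $E$, the involution $\FL$ commutes with multiplication by ${\sf p}^+_\ell$.
\smallskip

Indeed, every symbol is of the form $\Lambda_b(m)$ with a sequence $b$ containing each of $0,\dots,\ell-1$ twice. For such a $b$ we have ${\sf p}_\ell^+\Lambda_b=\sum_i\Lambda_{(b_1,\dots,b_i+\ell,\dots,b_d)}$. This is the Murnaghan--Nakayama rule at the points $m$ where no row has a repetition; at the other points both sides vanish by antisymmetry. Now apply the lemma to each term.

\subsection{The representations $\brho_{\lambda,\epsilon}$}

To an irreducible element $\rho=\rho(\alpha,\beta)y^k$ we attach two infinite decreasing sequences
$$P^+=(\alpha_i+k+2-2i)_{i\geq1},\qquad P^-=(\beta_i-k+1-2i)_{i\geq1}.$$
They determine $\rho$ and are exchanged by $\sigma$. Let $c(\rho)=(c_1\geq c_2\geq\dots)$ be their union, counted with multiplicities. We order the sequences $c(\rho)$ lexicographically, and put
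$$M_\ell(\rho)=c_1+\dots+c_\ell+\ell(\ell-1)/2.$$

Consider the pairs $(\lambda,\epsilon)$ where $\lambda$ is a symplectic partition and $\epsilon$ assigns a sign to each positive even integer occurring in $\lambda$. We put $\epsilon(0)=1$. The generalized Springer correspondence attaches to such a pair an integer $k\geq0$ and an irreducible character of some $W_N$. We regard these data as one irreducible element $\rho_{\lambda,\epsilon}\in\C[\hat W_N]y^k\subset\bar E$. Every irreducible element of $\bar E$ occurs once, and the trivial character corresponds to the largest orbit of its series. The description of the correspondence (\cite{L2} \S12; see also \cite{W1} XI.3) gives:

\smallskip
(1) the sequence $c(\rho_{\lambda,\epsilon})$ depends only on $\lambda$ and determines $\lambda$, and we have $M_\ell(\rho_{\lambda,\epsilon})=\lfloor(\lambda_1+\dots+\lambda_\ell)/2\rfloor$ for all $\ell$;

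\smallskip
(2) if $\lambda=(2a_1,2a_2,\dots)$, then $\rho_{\lambda,\epsilon}$ is obtained by placing $a_i+1-i$, for every $i\geq1$, in the sequence $P^\pm$ of sign $(-1)^{i+1}\epsilon(2a_i)$.
\smallskip

Let $\brho_{\lambda,\epsilon}\in\C[\hat W_N]y^k$ be the total generalized Springer representation. The multiplicity of $\rho_{\lambda',\epsilon'}$ in it is that of the local system $(\lambda,\epsilon)$ in the cohomology sheaves of the intersection complex of $(\lambda',\epsilon')$. On $\C[\hat W_N]y^k$, put
$$(fy^k,gy^k)_t=|W_N|^{-1}\sum_{w\in W_N}f(w)g(w)\det(1-tw),$$
the determinant being taken in the reflection representation. We need two results of Lusztig.

\smallskip
(3) There are elements $\brho_{\lambda,\epsilon}(t)\in\rho_{\lambda,\epsilon}+\sum_{\lambda'>\lambda,\,\epsilon'}\Z[t]\rho_{\lambda',\epsilon'}$, with the same $k$ and $N$ throughout, such that $\brho_{\lambda,\epsilon}(1)=\brho_{\lambda,\epsilon}$. Those attached to different partitions are orthogonal for $(\,,)_t$. Here $>$ is the dominance order.

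\smallskip
(4) If $i$ is odd, $\brho_{\lambda\cup\{i,i\},\epsilon}$ is induced from the representation $1\otimes\brho_{\lambda,\epsilon}$ of $\mathfrak{S}_i\times W_N$. In other words, it equals ${\sf h}_i[x_++x_-]\,\brho_{\lambda,\epsilon}$.
\smallskip

Assertion (3) is the orthogonality of generalized Green functions, \cite{L3} Theorems 24.4 and 24.8: one inverts the matrix equation given there and puts $t=q^{-1}$. Assertion (4) is the induction theorem, \cite{L5} 1.17 and 1.18, restricted to the Weyl group. One applies it to a Levi subgroup $GL(i)\times Sp$, with a regular unipotent element in the first factor; the component group is unchanged because $i$ is odd.

\subsection{A generating series}

From now on $(z_i-z_j)^{-1}$, for $i<j$, is expanded in powers of $z_j/z_i$. Each of our series is then a monomial times a power series in $z_1,z_2/z_1,\dots,z_d/z_{d-1}$, so that products make sense.

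Let $d$ be even and $\eta\in V_d$. Write $u_i=u_i(\eta)$ and put
$$H(\eta)=y^{u_1+\dots+u_d}\prod_{i<j}(z_i-z_j)^{u_iu_j}\prod_{u_i=1}z_i\prod_i\Omega[z_ix_{u_i}].$$

\stmt{Proposition}{Let $a=(a_1\geq\dots\geq a_d\geq0)$ and $\lambda=(2a_1,\dots,2a_d)$. If there is an $\epsilon$ with $\epsilon(2a_i)=(-1)^{\eta_i}$ for all $i$, the coefficient of $z^a$ in $H(\eta)$ has image $\brho_{\lambda,\epsilon}$ in $\bar E$. Otherwise this coefficient is zero.}

Proof. If there is no such $\epsilon$, there are two possibilities. Either $a_i=a_{i+1}$ and $u_i=u_{i+1}$ for some $i$, and then $H(\eta)$ is antisymmetric in $z_i,z_{i+1}$. Or $a_d=0$ and $u_d=1$, and then $H(\eta)$ contains only positive powers of $z_d$. In both cases the coefficient vanishes.

Assume now that $\epsilon$ exists. Put $a_i=0$ and $u_i=(-1)^{i+1}$ for $i>d$. Then $a_i=a_{i+1}$ always implies $u_i\neq u_{i+1}$. Define operators $J_e^\pm$ on $E$, for $e\in\Z$, by
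$$\sum_ez^eJ^+_e(fy^k)=z^{k+1}\,\Omega[zx_+]\,f[x_+-z^{-1},\,x_-+tz^{-1}]\,y^{k+1},\qquad J^-_e=\sigma J_e^+\sigma.$$
Put $\psi_{d+1}=1$ and $\psi_i=J^{u_i}_{a_i}\psi_{i+1}$. At $t=1$, the series $\sum_ez_i^eJ_e^{u_i}$ multiplies $\prod_{j>i}y^{u_j}\Omega[z_jx_{u_j}]$ by
$$y^{u_i}\,\Omega[z_ix_{u_i}]\;z_i^{(1+u_i)/2}\prod_{j>i}(z_i-z_j)^{u_iu_j}.$$
So the coefficient we want is the value of $\psi_1$ at $t=1$. It suffices to show that $\psi_1$ has image $\brho_{\lambda,\epsilon}(t)$ for $0<t<1$.

Let $\theta(fy^k)=f[x_+-tx_-,\,x_--tx_+]\,y^k$. This operator commutes with $\sigma$. It multiplies ${\sf p}^\pm_\ell$ by $1\mp t^\ell$, hence a class function by $\det(1-tw)$. Thus $(\varphi,\varphi')_t=(\theta\varphi,\varphi')_0$. Let $S_e$ be the value of $J^+_e$ at $t=0$. Substitution in the definition gives
$$(1)\qquad J_e^+=\sum_{j\geq0}t^j\,S_{e+j}\,{\sf h}_j[x_-]^\perp,\qquad \theta J_e^+=\sum_{j\geq0}(-t)^j\,S_{e-j}\,{\sf e}_j[x_-]\,\theta,$$
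where $\perp$ denotes the adjoint of multiplication for $(\,,)_0$. By 1.1(2), $S_e$ sends the irreducible element with sequences $(P^+,P^-)$ either to zero or, for some $\mu\geq0$, to $(-1)^\mu$ times the one with sequences
$$(2)\qquad (P^+_1,\dots,P^+_\mu,\ e-\mu,\ P^+_{\mu+1}-1,\ P^+_{\mu+2}-1,\dots),\qquad (P^-_1-1,\ P_2^--1,\dots).$$
The case $\mu=0$ occurs exactly when $e>P_1^+$. The first sequence in (2) has gaps at least $2$, so its first term is at least $e+\mu$.

Put $\rho_{d+1}=1$, and let $\rho_i$ be the value of $\psi_i$ at $t=0$. Since $a_i>a_{i+1}$ whenever $u_i=u_{i+1}$, we are at each step in the case $\mu=0$. Hence $\rho_i$ is the irreducible element which has $a_j+i-j$ in $P^{u_j}$ for all $j\geq i$. By 1.4(2), $\rho_1$ represents $\rho_{\lambda,\epsilon}$. Let us show by descending induction on $i$ that

\smallskip
(3) every irreducible $\rho$ occurring in $\psi_i-\rho_i$ satisfies $c(\rho)>c(\rho_i)$;

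\smallskip
(4) every irreducible $\rho$ occurring in $\theta\psi_i$ satisfies $M_\ell(\rho)\leq a_i+\dots+a_{i+\ell-1}$ for all $\ell$.
\smallskip

Both are clear for $i=d+1$. In the induction step we may suppose $u_i=1$, the other case following by $\sigma$.

For (3), use the first formula of (1). A term with $j>0$ or $\mu>0$ has an entry larger than $a_i$, which is the largest entry of $\rho_i$. For $j=\mu=0$, the effect on $c(\rho)$ is to subtract $1$ from every entry and to insert $a_i$. This preserves strict lexicographic inequalities, and (3) follows.

For (4), let $\rho'$ occur in $S_{a_i-j}\,{\sf e}_j[x_-]\rho$, and write $c=c(\rho)$. By Pieri's rule, ${\sf e}_j[x_-]$ adds $1$ to $j$ distinct entries of $P^-$. Let $\ell=\ell^++\ell^-$, and add up the first $\ell^+$ terms of the first sequence of $\rho'$ and the first $\ell^-$ terms of the second. If $\ell^+\leq\mu$, formula (2) shows that no term exceeds the corresponding term of $\rho$, so the sum is at most $c_1+\dots+c_\ell$. If $\ell^+>\mu$, the sum is at most
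$$\Big(\sum_{\nu<\ell^+}P^+_\nu+a_i-j-(\ell^+-1)\Big)+\Big(\sum_{\nu\leq\ell^-}P^-_\nu+j-\ell^-\Big)\leq c_1+\dots+c_{\ell-1}+a_i-(\ell-1).$$
Therefore $M_\ell(\rho')\leq\max(M_\ell(\rho),\,a_i+M_{\ell-1}(\rho))$. As $a$ is decreasing, (4) follows from the second formula of (1).

Now pass to the space $\C[\hat W_N]y^k\subset\bar E$ containing $\rho_{\lambda,\epsilon}$. By homogeneity it contains the image of $\psi_1$. Let ${\cal V}$ be the span of its irreducible elements $\rho$ with $c(\rho)>c(\rho_{\lambda,\epsilon})$. By (3), $\psi_1$ lies in $\rho_{\lambda,\epsilon}+{\cal V}$. By (4) and 1.4(1), none of these $\rho$ occurs in $\theta\psi_1$, so $\psi_1$ is orthogonal to ${\cal V}$ for $(\,,)_t$. The element $\brho_{\lambda,\epsilon}(t)$ has the same two properties. Indeed, by 1.4(1) our order refines dominance, so by 1.4(3) the space ${\cal V}$ is spanned by elements $\brho_{\lambda',\epsilon'}(t)$ with $\lambda'\neq\lambda$. For $0<t<1$ the form is positive definite on real class functions, and the two elements are therefore equal. $\square$

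\subsection{The restriction formula}

We recall the map $\Theta:\bar E\otimes\bar E\to\oplus_n{\cal R}_n$ which is written $\rho\iota\circ j$ in \cite{W4} 1.10 and 1.11. Let $k^+,k^-\geq0$. There is a unique $(r',r'')\in\N\times\Z$ such that, for both signs, $k^\pm$ equals $r'\pm r''$ or $-1-(r'\pm r'')$. The element $\Theta(fy^{k^+}\otimes gy^{k^-})$ has index $(r',(-1)^{r'}r'')$. It is defined by restricting to products of four Weyl groups, twisting one factor by $sgn_{CD}$, and inducing. In the language of 1.1, and before the identification 1.2(1), it is
$$\begin{array}{ll}
f[x'+x'']\,g[x'+\bar x'']&\text{if }0<r''\leq r',\text{ or if }r''=0\text{ and }r'\text{ is even};\\
f[x'+\bar x'']\,g[x'+x'']&\text{if }-r'\leq r''<0,\text{ or if }r''=0\text{ and }r'\text{ is odd};\\
f[x'+x'']\,g[\bar x'+x'']&\text{if }r''>r';\\
f[\bar x'+x'']\,g[x'+x'']&\text{if }r''<-r'.
\end{array}$$

Let $(\lambda,s,\epsilon)$ be a parameter with $s^2=1$. The eigenspaces of $s$ split $\lambda$ into two symplectic partitions $\lambda^+$ and $\lambda^-$. The group $Z(\lambda,s)$ is a product of symplectic and orthogonal groups, with one orthogonal factor for each positive even integer occurring in $\lambda^+$, and likewise for $\lambda^-$. So $\epsilon$ amounts to a pair $(\epsilon^+,\epsilon^-)$ as in 1.4. The following formula is deduced from Lusztig's construction in \cite{W3} 5.3:
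$$(1)\qquad Res\circ D(\pi(\lambda,s,\epsilon))=Rep\circ\Theta(\brho_{\lambda^+,\epsilon^+}\otimes\brho_{\lambda^-,\epsilon^-}).$$

The four cases merge when negative exponents are allowed. Let $k^+,k^-\in\Z$ have the same parity, and put $r'=(k^++k^-)/2$ and $r''=(k^+-k^-)/2$. We claim that, in $\bar E\otimes E$,
$$(2)\qquad \Theta(fy^{k^+}\otimes gy^{k^-})=(1\otimes\tau^{r'})\Big(f[x'+x'']\,g[x'+\bar x'']\;y^{r'}\otimes y^{r''}\Big).$$

Applying $\sigma$ to both arguments replaces $(r',r'')$ by $(-1-r',-r'')$ and transforms the large parenthesis by $\sigma\otimes\tau$. Neither side of (2) changes, so we may assume $r'\geq0$. If $r''>r'$, then $k^-<0$ and the table must be applied to $\bar g$ in place of $g$; its third line becomes the first. In the same way, if $r''<-r'$, the fourth line becomes the second. The table thus gives $f[x'+x'']\,g[x'+\bar x'']$, with $x''$ and $\bar x''$ exchanged when $r''<0$, or when $r''=0$ and $r'$ is odd. The identification 1.2(1) makes a further exchange when $(-1)^{r'}r''<0$. In all cases the number of exchanges has the parity of $r'$. This proves (2).

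\section{The exchange of $s$ and $h$}

\subsection{The image of $Res\circ D\circ\Pi$}

For $(\lambda,s,h)\in\mathfrak{Endo}_{unip-quad}$, put
$$\Phi(\lambda,s,h)=\sum_{\epsilon}\epsilon(h)\,\Theta(\brho_{\lambda^+,\epsilon^+}\otimes\brho_{\lambda^-,\epsilon^-}).$$
This makes sense for $n=0$ as well. By 1.6(1), $Res\circ D\circ\Pi=Rep\circ\Phi$.

The subspace ${\cal R}^{par,glob}$ is defined by the condition that, for every $\ell$, the Harish-Chandra restrictions which split off $GL(\ell)$ from the odd and from the even orthogonal factor agree. Under $Rep$, these are the restrictions to the corresponding parabolic subgroups of Weyl groups. So ${\cal R}^{par,glob}=Rep({\cal R}^{glob})$, where ${\cal R}^{glob}$ consists of the elements whose component $\varphi$ of each index $(r',r'')$ satisfies all the relations
$$\varphi(w_{\alpha'\cup\{\ell\},\beta'}\times w_{\alpha'',\beta''})=\varphi(w_{\alpha',\beta'}\times w_{\alpha''\cup\{\ell\},\beta''}).$$

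\stmt{Lemma}{The elements $\Phi(\lambda,s,h)$ span ${\cal R}^{glob}$.}

Proof. Every component of $Z(\lambda,s)$ contains an element of square $1$. By 1.4(3), the $\brho_{\lambda,\epsilon}$ form a basis of $\bar E$. So the span in question is the part of the image of $\Theta$ lying in ${\cal R}_n$.

Each line of the table in 1.6 is a graded algebra homomorphism. It sends both copies of ${\sf p}_\ell^+$ to ${\sf p}^+_\ell[x']+{\sf p}^+_\ell[x'']$, and it sends the two copies of ${\sf p}_\ell^-$ to a basis of the span of ${\sf p}^-_\ell[x']$ and ${\sf p}^-_\ell[x'']$. Its image is therefore the common kernel of the operators $\partial/\partial{\sf p}_\ell^+[x']-\partial/\partial{\sf p}_\ell^+[x'']$. By 1.1(3), this kernel is defined by the relations above. $\square$

\subsection{Partitions with even parts}

Let $(\lambda,s,h)\in\mathfrak{Endo}_{unip-quad}$. The four common eigenspaces of $s$ and $h$ split $\lambda$ into four symplectic partitions. Each part $\lambda_i$ thus receives a label $(s_i,h_i)\in{\mathbb F}_2^2$, the eigenvalues of $s$ and $h$ on its block being $(-1)^{s_i}$ and $(-1)^{h_i}$.

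Suppose that all parts of $\lambda$ are even. Adjoin labelled parts equal to $0$ so that each of the four labels occurs an even number of times, and write $\lambda=(2a_1\geq\dots\geq2a_d)$. Then $d$ is even, and the vectors ${\bf s}=(s_i)$ and ${\bf h}=(h_i)$ of $V_d$ satisfy $|{\bf s}|=|{\bf h}|=0$. Put
$$\Delta=\prod_{i<j}(z_i-z_j),\qquad \kappa({\bf s},{\bf h})=\sum_{j<i}h_i(s_i+s_j),$$
$$K({\bf s},{\bf h})=\sum_{m\in V_d}(-1)^{\langle m,{\bf h}\rangle}A(m)\otimes B^*(m+{\bf s}).$$

\stmt{Proposition}{The element $\Phi(\lambda,s,h)$ is the coefficient of $z^a$ in the series $(-1)^{\kappa({\bf s},{\bf h})}\Delta^{-1}K({\bf s},{\bf h})$.}

Proof. Let $I^+=\{i;\ s_i=0\}$ and $I^-=\{i;\ s_i=1\}$. Both sets have even cardinality. For $\eta\in V_d$, let $H^\pm(\eta)$ be the series of 1.5 formed with the $\eta_i$ and $z_i$ for $i\in I^\pm$. When $\eta$ comes from a pair $(\epsilon^+,\epsilon^-)$, we have $\epsilon(h)=(-1)^{\sum\eta_ih_i}$. By Proposition 1.5, $\Phi(\lambda,s,h)$ is therefore the coefficient of $z^a$ in
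$$(1)\qquad \sum_{\eta\in V_d}(-1)^{\sum\eta_ih_i}\,\Theta(H^+(\eta)\otimes H^-(\eta)).$$

Make the change of variables $m_i=\eta_i+\sum_{j<i}(s_i+s_j)$. Since $|{\bf h}|=0$, we have
$$\sum_i\eta_ih_i=\langle m,{\bf h}\rangle+\kappa({\bf s},{\bf h}).$$
The rank of $i$ in the set $I^\pm$ containing it is congruent to $i+\sum_{j<i}(s_i+s_j)$ modulo $2$. So the sign attached to $i$ in $H^\pm(\eta)$ is $u'_i=u_i(m)$. Put $u''_i=(-1)^{s_i}u'_i=u_i(m+{\bf s})$.

We compute $\Theta(H^+(\eta)\otimes H^-(\eta))$ by 1.6(2). The indices are $r'=\frac12\sum u'_i$ and $r''=\frac12\sum u''_i$. We have $r'\equiv|m|=|m+{\bf s}|$ modulo $2$, because $r'$ vanishes for $m=0$ and changes by $\pm1$ when one coordinate of $m$ changes. The substitution turns $\Omega[z_ix_{u'_i}]$ into $\Omega[z_ix'_{u'_i}]\,\Omega[z_ix''_{u''_i}]$. The exponent of $z_i-z_j$ is $u'_iu'_j$ if $s_i=s_j$, and $0$ otherwise. In both cases it equals
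$$\frac{1+u'_iu'_j}{2}+\frac{1+u''_iu''_j}{2}-1.$$
The first two terms are the exponents of $z_i-z_j$ in $A(m)$ and in $B(m+{\bf s})$. The remaining factor $\prod_{u'_i=1}z_i$ is the one in $A(m)$. Hence
$$\Theta(H^+(\eta)\otimes H^-(\eta))=\Delta^{-1}A(m)\otimes\tau^{|m+{\bf s}|}B(m+{\bf s})=\Delta^{-1}A(m)\otimes B^*(m+{\bf s}).$$
Substituting in (1) gives the proposition. $\square$

\subsection{The two involutions coincide}

\stmt{Theorem}{For every $(\lambda,s,h)\in\mathfrak{Endo}_{unip-quad}$, we have
$${\cal F}^{par}\circ Res\circ D(\Pi(\lambda,s,h))=Res\circ D(\Pi(\lambda,h,s)).$$
Consequently the exchange of $s$ and $h$ descends, through $Res\circ D\circ\Pi$, to an involution $\mathfrak{F}^{par}$ of ${\cal R}^{par,glob}$, and $\mathfrak{F}^{par}={\cal F}^{par}$ on this space.}

Proof. By Lemma 2.1, the second assertion follows from the first. The first is the equality
$$(1)\qquad \FL(\Phi(\lambda,s,h))=\Phi(\lambda,h,s).$$

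Suppose first that the parts of $\lambda$ are even, and use the notation of 2.2. By 1.3(1),
$$\FL(K({\bf s},{\bf h}))=2^{-d}\sum_{m,m',m''}(-1)^{\langle m,{\bf h}+m'+m''\rangle+\langle{\bf s},m''\rangle}A(m')\otimes B^*(m'').$$
The form is nondegenerate, so the sum over $m$ forces $m''=m'+{\bf h}$. We obtain
$$\FL(K({\bf s},{\bf h}))=(-1)^{\langle{\bf s},{\bf h}\rangle}K({\bf h},{\bf s}).$$
On the other hand,
$$\kappa({\bf s},{\bf h})+\kappa({\bf h},{\bf s})=\sum_{j<i}(h_is_j+s_ih_j)=\langle{\bf s},{\bf h}\rangle.$$
Proposition 2.2, applied to $(\lambda,s,h)$ and to $(\lambda,h,s)$ with the same numbering of the parts, now gives (1).

In general, the odd parts of $\lambda$ come in pairs $\{i,i\}$ whose two members have the same label. By 1.4(4) and 1.6(2), adjoining such a pair multiplies $\Phi$ by
$${\sf h}_i[x'_++x'_-+x''_++x''_-],$$
whatever the label is. This factor is a polynomial in the ${\sf p}_\ell^+[x']$ and ${\sf p}_\ell^+[x'']$. By 1.3(2), multiplication by it commutes with $\FL$. So (1) follows from the case of even parts. $\square$

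\bigskip
\noindent{\bf Index of notation}
\medskip

\noindent ${\cal A}$ 1.1; $A(m)$, $B(m)$, $B^*(m)$ 1.3; $c(\rho)$ 1.4; $\Delta$ 2.2; $E$, $\bar E$ 1.1; $\FL$ 1.2; $\mathfrak{F}^{par}$ 2.3; $\Phi$ 2.1; $H(\eta)$ 1.5; $K$, $\kappa$ 2.2; $\Lambda(m)$ 1.2; $\Lambda_b(m)$ 1.3; $M_\ell$ 1.4; $\Omega$ 1.1; $P^\pm$ 1.4; ${\sf p}_\ell^\pm$ 1.1; ${\cal R}$, $Rep$ 1.2; ${\cal R}^{glob}$, ${\cal R}^{par,glob}$ 2.1; $\rho_{\lambda,\epsilon}$, $\brho_{\lambda,\epsilon}$ 1.4; $\sigma$, $\tau$ 1.1; $\Theta$ 1.6; $u_i(m)$, $V_d$, $|m|$, $\langle\,,\rangle$ 1.2; $w_{\alpha,\beta}$, $\bar x$ 1.1.

\begin{thebibliography}{ACR2}

\bibitem[As]{As} T. Asai, {\it Unipotent class functions of split special orthogonal groups $SO^+_{2n}$ over finite fields}, Comm. Algebra 12 (1984).

\bibitem[ACR1]{ACR1} A.-M. Aubert, D. Ciubotaru, B. Romano, {\it A nonabelian Fourier transform for tempered unipotent representations}, arXiv:2106.13969.

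\bibitem[ACR2]{ACR2} A.-M. Aubert, D. Ciubotaru, B. Romano, {\it A nonabelian Fourier transform for tempered unipotent representations, II}, arXiv:2606.14485.

\bibitem[J]{J} N. Jing, {\it Vertex operators and Hall--Littlewood symmetric functions}, Adv. Math. 87 (1991).

\bibitem[L1]{L1} G. Lusztig, {\it Characters of reductive groups over a finite field}, Ann. of Math. Studies 107 (1984).

\bibitem[L2]{L2} G. Lusztig, {\it Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984).

\bibitem[L3]{L3} G. Lusztig, {\it Character sheaves V}, Adv. Math. 61 (1986).

\bibitem[L4]{L4} G. Lusztig, {\it Classification of unipotent representations of simple $p$-adic groups}, Internat. Math. Res. Notices (1995).

\bibitem[L5]{L5} G. Lusztig, {\it Cuspidal local systems and graded Hecke algebras, III}, Represent. Theory 6 (2002).

\bibitem[Ma]{Ma} I. G. Macdonald, {\it Symmetric functions and Hall polynomials}, second edition, Oxford Univ. Press (1995).

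\bibitem[MW]{MW} C. M\oe glin, J.-L. Waldspurger, {\it Paquets stables de repr\'esentations temp\'er\'ees et de r\'eduction unipotente pour $SO(2n+1)$}, Invent. Math. 152 (2003).

\bibitem[Sh]{Sh} T. Shoji, {\it Green functions associated to complex reflection groups}, J. Algebra 245 (2001); {\it II}, J. Algebra 258 (2002).

\bibitem[W1]{W1} J.-L. Waldspurger, {\it Int\'egrales orbitales nilpotentes et endoscopie pour les groupes classiques non ramifi\'es}, Ast\'erisque 269 (2001).

\bibitem[W2]{W2} J.-L. Waldspurger, {\it Une conjecture de Lusztig pour les groupes classiques}, M\'em. Soc. Math. France 96 (2004).

\bibitem[W3]{W3} J.-L. Waldspurger, {\it Repr\'esentations de r\'eduction unipotente pour $SO(2n+1)$: quelques cons\'equences d'un article de Lusztig}, in Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press (2004).

\bibitem[W4]{W4} J.-L. Waldspurger, {\it Repr\'esentations de r\'eduction unipotente pour $SO(2n+1)$, I: une involution}, J. Lie Theory 28 (2018), 381--426; arXiv:1611.08249.

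\bibitem[W5]{W5} J.-L. Waldspurger, {\it Repr\'esentations de r\'eduction unipotente pour $SO(2n+1)$, II: endoscopie}, arXiv:1612.02635.

\bibitem[W6]{W6} J.-L. Waldspurger, {\it Propri\'et\'es de maximalit\'e concernant une repr\'esentation d\'efinie par Lusztig}, arXiv:1708.09178.

\bibitem[W7]{W7} J.-L. Waldspurger, {\it Fronts d'onde des repr\'esentations temp\'er\'ees et de r\'eduction unipotente pour $SO(2n+1)$}, Tunisian J. Math. 2 (2020); arXiv:1710.03514.

\end{thebibliography}

\end{document}
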